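\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\Z{\mathcal{Z}}
\def\PP{\mathfrak{P}}
\def\SO{\mathfrak{S}}
\def\EP{\mathcal{E}\mathfrak{P}}
\def\E{\mathbf{E}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{\operatorname{Im}}

\title{Power mean inequalities in the sum of squares hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acevedo and Blekherman showed that from degree $6$ on (degree $10$ for even forms) there are power mean inequalities that hold in any number $n$ of variables but are not sums of squares for large $n$. We determine how far such inequalities are from being sums of squares, as measured by the least $N$ for which multiplication by $(x_1^2+\dots+x_n^2)^N$ produces one. For strict inequalities of degree $2d\ge8$ the worst order of growth of $N$ is exactly $n^{(2^{k-1}-1)/(2^k-1)}$ with $k=\lceil d/2\rceil$. For even forms of degree $2d\ge10$ the same holds with $k=\lfloor d/2\rfloor$. In the remaining degrees $N$ stays bounded. We also find the order of growth for almost every individual inequality, and classify the degrees in which powers of $p_2p_{2k}$ are denominators independent of $n$.
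\end{abstract}
\maketitle

\section{Introduction}

Many classical inequalities compare the power means $p_r=(x_1^r+\dots+x_n^r)/n$ without reference to $n$. Examples are
$$p_2\ge p_1^2,\qquad p_6\ge p_2p_4,\qquad p_2p_6\ge p_4^2.$$
In each of them the difference of the two sides is a sum of squares for every $n$. Blekherman and Riener \cite{BR} proved that this is true of all homogeneous power mean inequalities of degree $4$, and conjectured it in every degree. Acevedo and Blekherman \cite{AB} disproved the conjecture: it fails exactly in degrees at least $6$, and for even forms exactly in degrees at least $10$.

A positive definite form that is not a sum of squares becomes one after multiplication by $p_2^N$, by a theorem of Reznick \cite{Rez95}. The least such $N$ is the level of the sum of squares hierarchy on the sphere at which the form is certified. The theorem of \cite{AB} says that $N\ge1$ can be necessary. We ask: \emph{for a fixed power mean inequality, how does $N$ grow with the number of variables?}

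For a strict inequality of degree $2d$, the general bounds of Reznick \cite{Rez95} and of Fang and Fawzi \cite{FF} give $O(n^d)$ and $O(n^{(d+1)/2})$. Certificates independent of $n$ exist if the denominator may depend on the inequality, as shown by Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV}; see also \cite{KMV}. For power \emph{sums}, Debus and Schabert proved that $N$ is bounded under a uniform positivity hypothesis \cite{DS1}, and that without it no multiplier of bounded degree need exist \cite{DS2}. Their counterexample relies on the integrality of multiplicities, which power means do not see. For strict power mean inequalities we know of no earlier lower bound that grows with $n$. We find the exact worst-case order in every degree.

We first use pure states, as in \cite{BSS}, to reduce the existence of denominators to the sets of measures with prescribed first $2k$ moments. This is in the spirit of Schm\"udgen's fibre theorem \cite{Sch03}. We then show that fixing these moments inside a sum of squares proof costs degree $n^{(2^{k-1}-1)/(2^k-1)}$. This exponent is known from quantum computing, where it governs finding $k$-collisions \cite{BHT,LZ} and related testing problems \cite{KMSS}. We use no result from that area, but we borrow two ideas from Liu and Zhandry \cite{LZ}. Our upper bound adapts their nested lists. The recursion in our lower bound parallels their count of partial collisions, although we obtain it from estimates for entire functions.

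\subsection{Main Results in Detail}
Let $\A=\R[p_1,p_2,\dots]$ with $\deg p_i=i$ and $p_0=1$. For a partition $\lambda$ put $p_\lambda=\prod_i p_{\lambda_i}$. Substituting the power means in $n$ variables into $f\in\A$ gives a polynomial $f^{(n)}$. As in \cite{AB}, $\PP_{2d}$ and $\SO_{2d}$ are the cones of forms $f\in\A$ of degree $2d$ for which every $f^{(n)}$ is nonnegative, respectively a sum of squares, and $\EP_{2d}=\PP_{2d}\cap\R[p_2,p_4,\dots]$. We write $\SO=\bigcup_d\SO_{2d}$.

Call $f$ \emph{strict} if $f-\e p_{2d}\in\PP_{2d}$ for some $\e>0$. The strict forms make up the interior of $\PP_{2d}$. Define
$$N_n(f)=\min\{N\ge0:\ (p_2^Nf)^{(n)}\text{ is a sum of squares}\},\qquad \theta_k=\frac{2^{k-1}-1}{2^k-1},$$
with $\min\emptyset=\infty$. Thus $\theta_1,\theta_2,\theta_3,\ldots=0,\frac13,\frac37,\frac7{15},\dots$. For strict $f$ every $N_n(f)$ is finite by Reznick's theorem. Asymptotic statements refer to $n\to\infty$, with constants depending on $f$.

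\begin{teo}\label{main}
Let $2d\ge8$ and $k=\lceil d/2\rceil$. Every strict $f\in\PP_{2d}$ satisfies $N_n(f)=O(n^{\theta_k})$, and $N_n(f)=\Theta(n^{\theta_k})$ on a nonempty open subset of $\PP_{2d}$.

For every strict $f\in\PP_6$ the sequence $N_n(f)$ is bounded. However, for every $N$ there is a strict $f\in\PP_6$ with $N_n(f)>N$ for all large $n$.
\end{teo}

\begin{teo}\label{maineven}
Let $2d\ge10$ and $k=\lfloor d/2\rfloor$. Every strict $f\in\EP_{2d}$ satisfies $N_n(f)=O(n^{\theta_k})$, and $N_n(f)=\Theta(n^{\theta_k})$ on a nonempty relatively open subset of $\EP_{2d}$.
\end{teo}

In lower degrees $N_n(f)=0$ by \cite{BR,AB}. The two theorems contain all the strict inclusions of \cite{AB}, and their proofs need no computer. They follow from a finer statement about individual forms. For $1\le k<d$ define the closed convex cone
$$\SO^{[k]}_{2d}=\overline{\{f\in\PP_{2d}:\ (p_2p_{2k})^Mf\in\SO\text{ for some }M\}}.$$

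\begin{teo}\label{gap}
If $f$ is in the interior of $\SO^{[k]}_{2d}$, then $N_n(f)=O(n^{\theta_k})$. If $f\in\PP_{2d}\setminus\SO^{[k]}_{2d}$, then $N_n(f)\ge cn^{\theta_{k+1}}$ for some $c>0$ and all large $n$.
\end{teo}

\begin{teo}\label{class}
Let $1\le k<d$. Then $\SO^{[k]}_{2d}=\PP_{2d}$ if and only if $d\le2k$ or $(d,k)=(3,1)$. Likewise, $\EP_{2d}\subseteq\SO^{[k]}_{2d}$ if and only if $d\le2k+1$ or $(d,k)=(4,1)$.
\end{teo}

So every $f\in\PP_{2d}$ outside the boundaries of finitely many convex cones satisfies $1+N_n(f)=\Theta(n^{\theta_k})$, where $k$ is least with $f\in\SO_{2d}^{[k]}$. We do not determine the exact order on those boundaries.

\begin{ex}\label{decic}
The form
$$f=p_2p_8+2p_4p_6-10p_2^2p_6-5p_2p_4^2+21p_2^3p_4-5p_2^5$$
is nonnegative for all $n$, and $N_n(f+\e p_{10})=\Theta(n^{1/3})$ for every small $\e>0$. We check this in Section \ref{explicit}, where we also show that the upper bounds fail without strictness.
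\end{ex}

\section{Normalized symmetric forms, measures and matrices}

Throughout, $d\ge2$, and a \emph{measure} is a probability measure on $\R$ whose relevant moments are finite. We write $f(\mu)$ for $f$ evaluated at the moments of $\mu$. By Richter's theorem, finitely many moments can always be matched by a finitely supported measure. A sequence $m_0=1,m_1,\dots,m_{2d}$ whose Hankel matrix $(m_{i+j})_{i,j\le d}$ is positive definite is a moment sequence \cite{Sch17}. Approximating weights by rationals, we see that a form $f$ of degree $2d$ lies in $\PP_{2d}$ if and only if $f(\mu)\ge0$ for all $\mu$. In that case $f(m)\ge0$ whenever the Hankel matrix of $m$ is positive semidefinite. We often use that the sums of squares of bounded degree in a fixed set of variables form a closed cone.

Let $\la\cdot\ra:\A[x_0,x_1,\dots]\to\A$ be the $\A$-linear map $x^\alpha\mapsto\prod_i p_{\alpha_i}$. In $n$ variables it averages over independent choices of indices. Write $g\preceq h$ if $h-g$ is congruent modulo $p_2-1$ to a sum of elements $\la u^2\ra$. Using disjoint sets of variables, one sees that $g,h\succeq0$ implies $gh\succeq0$.

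Suppose a form $g$ of even degree in $n$ variables agrees on the sphere $p_2=1$ with a sum of squares of polynomials of degree at most $D$. Then $p_2^Dg$ is a sum of squares: split each polynomial into its even and odd parts, note that the mixed terms cancel, and homogenize with $p_2$. In particular, a form $f\succeq0$ in $\A$ of even degree satisfies $p_2^Df\in\SO$ for some $D$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $|\lambda|\le2r$, then $\pm p_\lambda\preceq p_{2r}$.
\item[(b)] If $\lambda\vdash2r+2$ has at least two parts, all even, then $p_\lambda\preceq p_{2r}$.
\item[(c)] If $\lambda\vdash2d$ has at least two parts and $\eta>0$, then $\pm p_\lambda\preceq\eta p_{2d}+C_\eta$ for a constant $C_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hurwitz's theorem \cite{Hur}, $\sum_i\frac{\alpha_i}{2r}x_i^{2r}\pm x^\alpha$ is a sum of squares when $|\alpha|=2r$. This gives $1\equiv p_2^r\preceq p_{2r}$, and then (a) by setting one variable equal to $1$.

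The nonnegative binary form $x_1^2x_2^2(x_1^{2i}-x_2^{2i})(x_1^{2j}-x_2^{2j})$ is a sum of squares. Hence $p_{2i+2}p_{2j+2}\preceq p_{2i+2j+2}$, which with (a) gives (b).

For (c), write $x^\lambda=x^\alpha x^\beta$ with $|\alpha|=|\beta|=d$ and with $x^\alpha$ involving at least two variables. Then
\begin{equation}\label{split}
\eta x^{2\beta}+\eta^{-1}x^{2\alpha}\pm2x^\lambda\quad\text{is a square.}
\end{equation}
So $\pm2p_\lambda\preceq\eta p_{2d}+\eta^{-1}p_{2d-2}$. Finally $\eta x^{2d}-\eta^{-1}x^{2d-2}+C$ is a sum of squares for large $C$.
\end{proof}

Hurwitz's theorem also shows that $p_{2d}$ is an interior point of $\SO_{2d}$. By (c), the coefficient of $p_{2d}$ in any $f\in\PP_{2d}$ is nonnegative, and for each $\e>0$ there is $C_0>0$ with
\begin{equation}\label{below}
f+\e p_{2d}\succeq-C_0.
\end{equation}

Index rows and columns of matrices from $0$. For a Hermitian matrix $Z$, let $\mu_Z$ be the spectral measure with moments $(Z^i)_{00}$, and put $f(Z)=f(\mu_Z)$. For a vector-valued entire function $G=\sum G_\alpha z^\alpha$ on $\mathbb C^n$ and square matrices $Z_1,\dots,Z_n$ put
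$$v_G(Z_1,\dots,Z_n)=\sum_\alpha G_\alpha\otimes Z_1^{\alpha_1}e_0\otimes\dots\otimes Z_n^{\alpha_n}e_0,\qquad v_G(Z)=v_G(Z,\dots,Z).$$
For Hermitian $Z$ the spectral theorem gives
\begin{equation}\label{spectral}
\|v_G(Z)\|^2=\int\|G\|^2\,d\mu_Z^{\otimes n}.
\end{equation}

\begin{lemma}\label{pullback}
If $f^{(n)}$ is a sum of squares for infinitely many $n$, then $f(Z)$ is a sum of squares of polynomials in the entries of a real symmetric matrix $Z$ of any fixed size.
\end{lemma}
\begin{proof}
By \eqref{spectral}, $\int f^{(n)}d\mu_Z^{\otimes n}$ is a sum of squares of bounded degree. It tends to $f(Z)$ by the law of large numbers.
\end{proof}

\section{Fibres of the moment map}

Fix $1\le k<d$. A \emph{$k$-fibre} is the set of finitely supported measures with given moments $m_0=1,m_1,\dots,m_{2k}$, where $(m_{i+j})_{i,j\le k}$ is positive definite. We recall its description by Jacobi matrices \cite{Sch17}. The given moments determine orthonormal polynomials $\pi_0,\dots,\pi_k$ with
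$$x\pi_l=a_{l+1}\pi_{l+1}+b_l\pi_l+a_l\pi_{l-1}\qquad(0\le l<k,\ \pi_{-1}=0).$$
All choices of $a_1,\dots,a_k>0$ and $b_0,\dots,b_{k-1}\in\R$ occur. For a square matrix $T$ indexed by $k,k+1,\dots$, let $J(T)$ be the matrix with lower right block $T$, with $J_{ll}=b_l$ and $J_{l,l+1}=J_{l+1,l}=a_{l+1}$ for $l<k$, and with zeros elsewhere. The fibre consists of the measures $\mu_{J(T)}$ with $T$ real symmetric of arbitrary size, and $\pi_l(J(T))e_0=e_l$ for $l\le k$. We write $q_i=(T^i)_{kk}$. These are the moments of a measure $\nu$, and every finitely supported $\nu$ occurs.

Give $p_i$ the \emph{weight} $\max(i-2k,0)$, and let $\W\subset\A$ be spanned by the monomials of weight at most $2d-2k$. It contains all elements of degree at most $2d$. Expanding $(J(T)^i)_{00}$ over closed walks shows that, for $g\in\W$, the function $g(J(T))$ is a polynomial in the $q_i$ of degree at most $2d-2k$, where $\deg q_i=i$.

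We say that $f$ is \emph{a sum of squares on the fibre} if $f(J(T))$ is a sum of squares in the entries of the real symmetric matrix $T$, for every size of $T$.

\begin{prop}\label{fibre}
A form $f\in\PP_{2d}$ lies in $\SO_{2d}^{[k]}$ if and only if it is a sum of squares on every $k$-fibre. Both conditions hold if each monomial of $f$ has at most one factor $p_i$ with $i>2k$.
\end{prop}
\begin{proof}
Since $p_2p_{2k}$ is a positive constant on a fibre, necessity follows from Lemma \ref{pullback}. We show that the fibre condition and the condition on monomials each imply $f\in\SO_{2d}^{[k]}$.

\emph{Reduction to extreme states.} Extend $\preceq$ to $(\A/(p_2-1))[p_{2k}^{-1}]$ by declaring $g\succeq0$ if $p_{2k}^Mg\succeq0$ for some $M$. Let $V$ be the space of all $g$ in this ring with $\pm g\preceq Cp_{2d}$ for some $C$. A \emph{state} is a linear functional $\varphi$ on $V$ that is nonnegative on elements $\succeq0$ and has $\varphi(p_{2d})=1$. The states form a compact convex set under pointwise convergence. By the Krein--Milman and Hahn--Banach theorems, if $\varphi(f)\ge0$ for all extreme states, then $f+\e p_{2d}\succeq0$ for all $\e>0$. This gives $f\in\SO_{2d}^{[k]}$.

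Let $\varphi$ be extreme. If $\varphi(1)=0$, then by Lemma \ref{basic}(c) $\varphi(f)$ is the coefficient of $p_{2d}$, which is nonnegative. Assume $\varphi(1)>0$. If $0\preceq h\preceq1$, then $\varphi=\varphi(h\,\cdot)+\varphi((1-h)\,\cdot)$ is a sum of two positive functionals, so $\varphi(h\,\cdot)$ is a multiple of $\varphi$. By linearity and Lemma \ref{basic}(a) the same holds for $h=p_i/p_{2k}$ with $0\le i\le2k$. For $i=0$ the multiple is $\gamma=\varphi(1)/\varphi(p_{2k})>0$. Therefore $\varphi(p_{2k}^Mg)=\gamma^{-M}\varphi(g)$ defines a positive extension of $\varphi$ to $V'=\bigcup_Mp_{2k}^MV$, which is a module over $\R[p_1,\dots,p_{2k}]$. Rescale so that $\varphi(1)=1$, and put $m_i=\varphi(p_i)$ for $i\le2d$. Then
\begin{equation}\label{frozen}
\varphi(p_ig)=m_i\varphi(g)\qquad(i\le2k,\ g\in V').
\end{equation}
Moreover $\W\subseteq V'$. Indeed $\prod_{j=1}^rp_{2k+\alpha_j}=\la(x_1\cdots x_r)^{2k}x^\alpha\ra$, and if $|\alpha|\le2d-2k$, Hurwitz's theorem bounds this element and its negative by $p_{2k}^{r-1}p_{2d}$.

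The bilinear form $\varphi\la uu'\ra$ is positive semidefinite on real polynomials of degree at most $d$. So the Hankel matrix of $m$ is positive semidefinite and $f(m)\ge0$. Under the condition on monomials, \eqref{frozen} gives $\varphi(f)=f(m)$ and we are done. Under the fibre condition there are two cases.

\emph{Case 1: $(m_{i+j})_{i,j\le k}$ is singular.} Choose a monic $\pi$ of degree $\kappa\le k$ with $\varphi\la\pi^2\ra=0$. Let $2k<i\le d$ and $i+|\lambda|\le2d$. Write $x^\lambda=x^\alpha x^\beta$ so that $u=\pi(x_0)x^\alpha$ and $u'=x_0^{i-\kappa}x^\beta$ have degree at most $d$. By \eqref{frozen} we have $\varphi\la u^2\ra=0$. Hence
$$\varphi(\la x^{i-\kappa}\pi\ra p_\lambda)=\varphi\la uu'\ra=0.$$
Induction on $i$ gives $\varphi(p_ip_\lambda)=m_i\varphi(p_\lambda)$ for all $i\le d$ with $i+|\lambda|\le 2d$. A partition of $2d$ has at most one part larger than $d$, so again $\varphi(f)=f(m)\ge0$.

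\emph{Case 2: $m_1,\dots,m_{2k}$ define a $k$-fibre.} On this fibre the moments $p_{2k+1},\dots,p_{2d}$ fill a set with nonempty interior. By \eqref{frozen}, the value $\varphi(g)$ for $g\in\W$ therefore depends only on the restriction of $g$ to the fibre. These restrictions form a finite-dimensional space. So it suffices to find $f_r\in\W$ with $f_r\succeq0$ and $f_r\to f$ pointwise on the fibre.

Define $\psi_i\in\A[x]$ by $\psi_0=\pi_k$ and $\psi_{i+1}=x\psi_i-a_k\la\psi_i\psi_0\ra\pi_{k-1}$. With coefficients evaluated at $J=J(T)$, induction gives $\psi_i(J)e_0=T^ie_k$. Thus $\la\psi_i\psi_j\ra=q_{i+j}$ on the fibre. If $x^j$ is given weight $\max(j-k,0)$, induction also shows that $\psi_i$ has weight at most $i$, and so $\la\psi_i\psi_j\ra$ has weight at most $i+j$.

Write $f(J(T))=F(q_1,q_2,\dots)$. Take $T=O\operatorname{diag}(t_1,\dots,t_r)O^\top$, where $O$ is a fixed orthogonal matrix with constant first row. The $q_i$ become the power means of $t$, and the fibre condition gives $F^{(r)}(t)=\sum_su_s(t)^2$ with $\deg u_s\le d-k$. Let $\hat u_s$ be obtained from $u_s$ by replacing each $t^\alpha$ with $\prod_{j=1}^r\psi_{\alpha_j}(x_j)$. Then $f_r=\sum_s\la\hat u_s^2\ra$ lies in $\W$. On the fibre it equals $\int F^{(r)}d\nu^{\otimes r}$, which tends to $f$ by the law of large numbers.
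\end{proof}

\section{Lower bounds from entire functions}

We use the operator norm on matrices, and write $\Im Z=(Z-Z^*)/2i$. For a vector-valued function $v$ of a matrix put $|v|_Z=\|v(Z)\|/(1+\|Z\|)^d$.

\begin{lemma}\label{PL}
Let $v$ be entire on a complex affine space $\Z$ of matrices that is closed under adjoints. Suppose $|v|_X\le A$ for all Hermitian $X\in\Z$.
\begin{enumerate}
\item[(a)] If $\|v(Z)\|=O(e^{\tau\|Z\|})$ on $\Z$, then $|v|_Z\le4^dAe^{\tau\|\Im Z\|}$.
\item[(b)] If $|v|_Z\le Ae^B$ whenever $\|\Im Z\|\le R$, then $|v|_Z\le4^dAe^{B\|\Im Z\|/R}$ for these $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=X+iyY$ with $X,Y$ Hermitian, $\|Y\|=1$ and $y>0$. The line $X+\zeta Y$ passes through $Z$ and $Z^*$, so it lies in $\Z$. Put $h(\zeta)=v(X+\zeta Y)/(\zeta+i+i\|X\|)^d$. Then $\|h(\zeta)\|\le2^d|v|_{X+\zeta Y}$ for $\Im\zeta\ge0$, and $|v|_Z\le2^d\|h(iy)\|$. Now (a) is the Phragm\'en--Lindel\"of theorem for $h$ in the upper half-plane. Part (b) is the three lines theorem in the strip $0\le\Im\zeta\le R$.
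\end{proof}

\begin{prop}\label{lower}
If $f\in\PP_{2d}$ and $\liminf_nN_n(f)/n^{\theta_{k+1}}=0$, then $f$ is a sum of squares on every $k$-fibre.
\end{prop}
\begin{proof}
Fix a fibre and the size of $T$. By homogeneity we may assume $m_2=1$. Along a subsequence choose $M\to\infty$ with $M=o(n^{\theta_{k+1}})$ and $(p_2^{2M}f)^{(n)}=\|g\|^2$, where $g$ is a vector of polynomials. Below, $C$ denotes constants that depend only on $f$ and the fibre.

\emph{Removing the multiplier.} Let
$$B(t)=\sum_{j\ge M}\binom{2M}jt^j(1-t)^{2M-j},\qquad G=B(\sin^2\sqrt{p_2})\,p_2^{-M}g,\qquad v=v_G.$$
Since $t^M$ divides $B$, the function $G$ is entire on $\mathbb C^n$. It is bounded by a polynomial in $|z|$ times $e^{4M|z|/\sqrt n}$, where $|z|$ is the Euclidean norm. Put $\tau=5M/\sqrt n$. Cauchy's integral formula on the circles of radii $\|Z_i\|+1$ gives
\begin{equation}\label{type}
\|v(Z_1,\dots,Z_n)\|\le C_n\exp\Big(\tau\big(\textstyle\sum_i\|Z_i\|^2\big)^{1/2}\Big),
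\end{equation}
where $C_n$ may depend on $n$. On $\R^n$ we have $\|G\|^2=B(\sin^2\sqrt{p_2})^2f^{(n)}\le C\max_i|x_i|^{2d}$. By \eqref{spectral}, $|v|_X\le C$ for Hermitian $X$. Also $B\to1$ uniformly on $[0.6,1]$, and $\sin^21>0.7$. So the law of large numbers gives
\begin{equation}\label{limit}
\|v(J(T))\|^2\to f(J(T))\qquad\text{for real symmetric }T.
\end{equation}
We will show that $v(J(T))$ is asymptotically a polynomial of degree at most $d$ in $T$.

\emph{A recursion.} For $0\le l\le k$, let $\Z_l$ consist of the complex matrices whose rows and columns $0,\dots,l-1$ agree with those of $J(0)$. Put
$$\Phi_l(R)=\sup\{\log^+|v|_Z:\ Z\in\Z_l,\ \|\Im Z\|\le R\}.$$
We claim that
\begin{align}
\Phi_0(R)&\le C+\tau\sqrt n\,R,\label{r0}\\
\Phi_l(R)&\le C+\Phi_{l-1}(ea_l)+\tau^2R^2\qquad(l\ge1),\label{r1}\\
\Phi_l(R)&\le C+(R/R')\,\Phi_l(R')\qquad(R\le R').\label{r2}
\end{align}
The first follows from \eqref{type} and Lemma \ref{PL}(a), and the third from Lemma \ref{PL}(b).

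For \eqref{r1}, let $Z\in\Z_l$. Let $Z(t)\in\Z_{l-1}$ be obtained by multiplying the entries $(l-1,l)$ and $(l,l-1)$ by $t$. Expand $v(Z(t))=\sum_jt^jv_j(Z)$. If $X\in\Z_l$ is Hermitian and $|t|=e$, then $\|\Im X(t)\|\le ea_l$ and $\|X(t)\|\le\|X\|+4a_l$. Cauchy's estimate gives
$$|v_j|_X\le C\exp(\Phi_{l-1}(ea_l)-j).$$
Next, $v_j(Z)$ is the sum of the coefficients of the monomials $t^\alpha$ with $|\alpha|=j$ in $v(Z(t_1),\dots,Z(t_n))$. To compute such a coefficient we may set $t_i=0$ whenever $\alpha_i=0$. The matrix $Z(0)$ is block diagonal, and the block containing $e_0$ does not depend on $Z$. So in those arguments $Z(0)$ can be replaced by a fixed matrix, and at most $j$ arguments depend on $Z$. By \eqref{type} and Cauchy's estimate, $\|v_j(Z)\|=O(e^{\tau\sqrt j\|Z\|})$ for fixed $n$ and $j$. Lemma \ref{PL}(a) now gives, for $\|\Im Z\|\le R$,
$$|v_j|_Z\le C\exp\big(\Phi_{l-1}(ea_l)-j+\tau\sqrt jR\big)\le C\exp\big(\Phi_{l-1}(ea_l)+\tau^2R^2-j/2\big).$$
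Summing over $j$ proves \eqref{r1}.

\emph{Solving the recursion.} Put $H=n^{1/(2^{k+1}-1)}$ and $K_l=H^{2^{k+1-l}-1}$. Then $K_0=n$, $K_l=HK_{l+1}^2$ and $K_{k+1}=1$. Since $n^{\theta_{k+1}}=\sqrt{n/H}$, we have $\tau^2=o(1/H)$. We show that
$$\Phi_l(R)\le C+o(K_{l+1})\qquad\text{for each fixed }R.$$
For $l=0$ this is \eqref{r0}. Suppose it holds for $l-1$, where $1\le l\le k$. Then $\Phi_{l-1}(ea_l)=o(K_l)$, because $K_l\to\infty$. Take $R'=K_l/K_{l+1}=\sqrt{HK_l}$. Then \eqref{r1} gives $\Phi_l(R')=o(K_l)$, and \eqref{r2} completes the induction.

In particular $\limsup_n\Phi_k(R)\le C$, with $C$ independent of $R$. Hence, for fixed $T$ and every $R\ge2$,
$$\limsup_n\max_{|\zeta|=R}\|v(J(\zeta T))\|\le C_TR^d.$$
Let $u_n(T)$ be the Taylor polynomial of $v(J(T))$ of degree $d$ at $T=0$. Cauchy's estimate gives $\limsup_n\|v(J(T))-u_n(T)\|\le2C_T/R$, and $R$ is arbitrary. By \eqref{limit}, $f(J(T))$ is the pointwise limit of the sums of squares $\|u_n(T)\|^2$, which have degree at most $2d$. So it is a sum of squares.
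\end{proof}

\section{Upper bounds from sampling}

Fix $2\le k<d$, and now put $H=n^{1/(2^k-1)}$, so that $n^{\theta_k}=\sqrt{n/H}$. In this section we work in $n$ variables and drop the superscript $(n)$. The relation $g\preceq h$ will mean that $h-g$ agrees on the sphere $p_2=1$ with a sum of squares of degree $O(n^{\theta_k})$. Lemma \ref{basic} and \eqref{below} remain valid, and we may multiply a bounded number of elements $\succeq0$.

By the Markov--Luk\'acs theorem, a polynomial $h(t)\ge0$ on $[0,A]$ is a sum of squares weighted by $1$, $t$, $A-t$ and $t(A-t)$, with no term of degree above $\deg h$. We apply this to quadratic forms $Y$ such that $Y$ and $Ap_2-Y$ are sums of squares. It gives a certificate for $h(Y)$ of degree $O(1+\deg h)$.

\begin{lemma}\label{cutoff}
For $A,L>0$ there is a polynomial $\rho=\rho_{A,L}$ of degree less than $\sqrt{A/L}$ such that
$$0\le\rho(t)\le1,\qquad t\rho(t)\le L,\qquad 1-\rho(t)\le t/L\qquad\text{on }[0,A].$$
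\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt{A/L}\,\rceil$ and $t=A\sin^2\phi$, and take the Fej\'er kernel $\rho=(\sin r\phi/(r\sin\phi))^2$. It has degree $r-1$ in $t$, and the first two bounds are immediate. For the third,
$$1-\rho=\frac2{r^2}\sum_{0\le i,j<r}\sin^2((i-j)\phi)\le\frac{r^2-1}3\sin^2\phi,$$
and $r^2-1\le3A/L$.
\end{proof}

We truncate the coordinates. Put $w(x)=\rho_{n,H}(x^2)$, $y_a=x_aw(x_a)$ and $P=p_{2k}(y)$.

\begin{lemma}\label{trunc}
We have $0\preceq1-p_2(y)\preceq2p_4/H$ and $1-P\preceq2kp_4/H$. If $f\in\PP_{2d}$ and $\e>0$, then $f(y)\preceq f+\e p_{2d}$ for large $n$.
\end{lemma}
\begin{proof}
The first claim follows from $0\preceq1-w(x_a)^2\preceq2x_a^2/H$. The second then follows from $1-t^{2k}\le k(1-t^2)$.

Since $p_{2d}(y)\preceq p_{2d}$ and $p_{2d}$ has a nonnegative coefficient in $f$, it remains to treat $\lambda\vdash2d$ with at least two parts. The difference $p_\lambda-p_\lambda(y)$ is the average of $\omega\prod_jx_{a_j}^{\lambda_j}$ over all indices $a_j$, where $\omega=1-\prod_jw(x_{a_j})^{\lambda_j}$. We have $0\preceq\omega\preceq1$ and $\omega\preceq\sum_j\lambda_jx_{a_j}^2/H$. Multiply \eqref{split} by $\omega$, and use the first upper bound on the term $x^{2\beta}$ and the second on $x^{2\alpha}$. After averaging, Lemma \ref{basic}(a),(b) gives
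$$\pm2(p_\lambda-p_\lambda(y))\preceq\big(\eta+2d/(\eta H)\big)p_{2d}.$$
Take $\eta=H^{-1/2}$.
\end{proof}

The next lemma gives a weight that is close to $1$ and confines $P$ to a bounded range.

\begin{lemma}\label{sample}
For every $\delta>0$ there is $C>0$ such that, for large $n$, some polynomial $\chi$ satisfies
$$0\preceq\chi\preceq1,\qquad1-\chi\preceq\delta p_{2k},\qquad\chi P\preceq C.$$
\end{lemma}
\begin{proof}
Fix $L\ge\max(1,4k/\delta)$. For $0\le l<k$ put $K_l=\lceil H^{2^{k-l}-1}\rceil$. Then
$$K_0=n,\qquad K_{l+1}^2\le4K_l/H,\qquad K_l\ge H^{k-l}.$$
We define random lists $S_l\in\{0,\dots,n\}^{K_l}$, starting from $S_0=(1,\dots,n)$. The index $0$ is a blank, and $x_0=0$. For a univariate $h$ with $h(0)=0$ put $[h]_l=K_l^{-1}\sum_{a\in S_l}h(x_a)$, counting multiplicities, and let $Y_l=[x^2]_l$. Call $S_l$ \emph{bad} if a nonzero index is repeated. If $S_l$ is bad, put $\rho_l=0$. Otherwise $0\preceq Y_l\preceq n/K_l$, and we put $\rho_l=\rho_{n/K_l,L}(Y_l)$.

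Given $S_l$, draw the entries of $S_{l+1}$ independently. Each equals a given nonzero $a\in S_l$ with probability $\rho_lx_a^2/(LK_l)$, and is blank with probability $1-\rho_lY_l/L$. These probabilities are polynomials with sum $1$, and on the sphere they are sums of squares of degree $O(\sqrt{n/K_l})$. So the probability of each outcome $(S_1,\dots,S_{k-1})$ is a sum of squares of degree
$$O\Big(\sum_{l=0}^{k-2}K_{l+1}\sqrt{n/K_l}\Big)=O(\sqrt{n/H}).$$
Consequently the expectation $\E$ preserves $\preceq$. The identities of elementary probability hold as polynomial identities. In particular
\begin{equation}\label{step}
\E\big([h]_{l+1}\mid S_l\big)=\rho_l[x^2h]_l/L,\qquad\text{and hence}\qquad\E[x^{2j}]_l\preceq p_{2j+2l}.
\end{equation}

Let $\varrho=\rho_0\cdots\rho_{k-1}$ and $\chi=\E\varrho^2$, so that $0\preceq\chi\preceq1$. A union bound over pairs of entries gives
$$\Pr(S_{l+1}\text{ is bad})\preceq\frac{K_{l+1}^2}{K_l}\,\E[x^4]_l\preceq\frac4Hp_{2k}\qquad(l\le k-2).$$
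Also $\E Y_l\preceq p_{2k}$. Thus $\E(1-\rho_l)\preceq(1/L+4/H)p_{2k}$, and $1-\chi\preceq2\sum_l\E(1-\rho_l)\preceq\delta p_{2k}$ for large $n$.

Now let $h_l=x^{2k-2l}w^{2k}$ and $U_l=L^l[h_l]_l$, so that $U_0=P$. By \eqref{step}, $\E(U_l\mid S_{l-1})=\rho_{l-1}U_{l-1}$, and so $\E U_l\preceq P$. Given $S_{l-1}$, the difference $\Delta_l=U_l-\rho_{l-1}U_{l-1}$ is a centered average of $K_l$ independent terms. Since $0\preceq h_l(x_a)\preceq H^{k-l}\le K_l$, we get
$$\E\Delta_l^2\preceq L^{2l}K_l^{-1}\E[h_l^2]_l\preceq L^l\,\E U_l\preceq L^lP.$$
Moreover $0\preceq\rho_{k-1}U_{k-1}\preceq L^{k-1}\rho_{k-1}Y_{k-1}\preceq L^k$, and
$$\varrho P=\rho_{k-1}U_{k-1}-\sum_{l=1}^{k-1}\rho_l\cdots\rho_{k-1}\Delta_l.$$
Squaring and taking expectations gives $\chi P^2\preceq C_1(1+P)$ with $C_1=k^2L^{2k}$. Therefore
$$2C_1\chi P-C_1^2\preceq(\chi P)^2\preceq C_1(1+\chi P),$$
that is, $\chi P\preceq1+C_1$.
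\end{proof}

\begin{prop}\label{upper}
If $f\in\PP_{2d}$ and $(p_2p_{2k})^Mf\in\SO$, then $N_n(f+2\e p_{2d})=O(n^{\theta_k})$ for every $\e>0$.
\end{prop}
\begin{proof}
We may assume $M\ge1$. Put $f_1=f+\e p_{2d}$, take $C_0$ from \eqref{below}, and let $\delta=\e/(3C_0M)$. Take $\chi$ and $C$ from Lemma \ref{sample}, and put $W=p_2(y)\chi P$. Then $0\preceq W\preceq C$, and the hypothesis gives $W^Mf(y)\succeq0$. For large $n$, Lemmas \ref{trunc} and \ref{sample} give
$$1-W=1-p_2(y)+p_2(y)\big((1-\chi)+\chi(1-P)\big)\preceq2\delta p_{2d}.$$
Fix an integer $R\ge C/\delta$ and let $\xi=(1-W/C)^R$. Then $0\preceq\xi\preceq1$, and $\xi W\preceq C/R$ by the Markov--Luk\'acs theorem. So $\xi=\xi(1-W)+\xi W\preceq3\delta p_{2d}$.

Put $\sigma=(1-\xi)^M$. Since $1-\xi=(W/C)\sum_{j<R}(1-W/C)^j$, we have $\sigma f(y)\succeq0$. Lemma \ref{trunc} then gives $\sigma f_1\succeq0$. Finally,
$$f_1=\sigma f_1+(1-\sigma)f_1\succeq-C_0(1-\sigma)\succeq-C_0M\xi\succeq-\e p_{2d}.$$
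Thus $f+2\e p_{2d}$ agrees on the sphere with a sum of squares of degree $O(n^{\theta_k})$, and we homogenize as in Section 2.
\end{proof}

\section{Obstructions on a fibre}

We construct two nonnegative polynomials in the moments $q_i$ of $\nu$ that are not sums of squares in $T$, and then realize them on a fibre. The first follows the pattern of the examples in \cite{AB,ABDR}.

\begin{lemma}\label{exA}
The polynomial $F_1=4+2q_2q_4+q_6-6q_4$ is nonnegative on all measures. It is not a sum of squares in $u,t$ on the matrices
$$T(u,t)=\begin{bmatrix}0&u&0\\u&0&t\\0&t&0\end{bmatrix}.$$
\end{lemma}
\begin{proof}
Nonnegativity follows from the AM-GM inequality and $q_2q_6\ge q_4^2$. With $X=u^2+t^2$ we have $q_{2i}=u^2X^{i-1}$ for $i\ge1$, so
$$F_1=4(1-u^2)^2+u^2(X-2)(X+2u^2-4).$$
Suppose $F_1=\sum g_i^2$ with $\deg g_i\le3$. We may assume that each $g_i$ is even or odd in each variable. Since $F_1(0,t)=4$, a $g_i$ that is even in $u$ lies in the span of $1,u^2$ or is a multiple of $u^2t$. Since $F_1(1,1)=0$, it is a multiple of $1-u^2$. The squares of these $g_i$ therefore add up to $4(1-u^2)^2$. But the remaining term is negative for $X=3$ and small $u\ne0$.
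\end{proof}

\begin{lemma}\label{penalty}
Let $F=cp_{2d}+F'$ with $c\ge0$, and let $F',E\in\R[p_1,\dots,p_{2d-1}]$. Consider either all measures, or all measures with a prescribed $p_2$. Suppose that on this set $E\ge0$, that $F\to\infty$ as $p_{2d}\to\infty$, and that $F>0$ wherever $E=0$. Then $F+\Lambda E\ge0$ on this set for large $\Lambda$.
\end{lemma}
\begin{proof}
Otherwise there are $\mu_j$ with $F(\mu_j)<-jE(\mu_j)$. Their moments of order $2d$ are bounded. So a subsequence converges weakly to a measure $\mu$, with convergence of all lower moments. Then $E(\mu)=0$, and $F(\mu)\le0$ by Fatou's lemma, a contradiction.
\end{proof}

\begin{lemma}\label{exB}
There are $c_0,\dots,c_4\in\R$ such that $F_2=q_6+2q_1q_3+q_2^2+\sum_{i=0}^4c_iq_i$ is nonnegative on all measures, but is not a sum of squares on the matrices $T=\left[\begin{smallmatrix}s&u\\u&t\end{smallmatrix}\right]$.
\end{lemma}
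\begin{proof}
Let $T_*$ have entries $(s,u,t)=(3,\sqrt{15},-27)/4$. It satisfies $T_*^2+6T_*-6I=0$, and its moments are
$$(q_0^*,\dots,q_6^*)=(1,\tfrac34,\tfrac32,-\tfrac92,36,-243,1674).$$
Consider
$$E=q_4+16q_1q_3+8q_2^2=\operatorname{Var}_\nu(x^2+8q_1x)+(3q_2-8q_1^2)^2.$$
It vanishes at $zT_*$ for all $z\in\R$. Conversely, if $E(\nu)=0$ and $q_1=3z/4$, then $\nu$ is supported on the roots of $x^2+6zx-6z^2$, so $q_i=z^iq_i^*$.

Write $(z-1)^2(z-2)^2(z+3)^2=\sum\kappa_iz^i$ and note that $\kappa_5=0$. Put $F=\sum\kappa_iq_i/q_i^*$. Then $F\ge0$ wherever $E=0$. By Lemma \ref{penalty}, for each $\e>0$ there is $\Lambda>0$ such that $F_\e=F+\e+\Lambda E$ is nonnegative. After dilating $\nu$ and multiplying by a positive constant, $F_\e$ has the stated shape. It remains to show that it is not a sum of squares for some $\e$.

Suppose it is one for every $\e$. As $F_\e$ is even in $u$, we can write $F_\e=\|g\|^2+u^2\|h\|^2$. Here $g$ and $h$ are vectors of bounded length whose entries are even in $u$ and have degree at most $3$ and $2$, respectively. We have $F_\e(zT_*)=\e$ for $z=1,2,-3$. By interpolation, the $z^2$ coefficient of $h(zT_*)$ tends to $0$ with $\e$. The sextic part of $F_\e$ is $q_6/1674$, independently of $\e$. Taking top-degree parts and a convergent subsequence, we obtain vectors of cubic and quadratic forms with
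$$q_6=\|g\|^2+u^2\|h\|^2,\qquad h(T_*)=0.$$
Since $q_6=s^6$ when $u=0$, we have $g=s^3g_0+u^2(sg_1+tg_2)$ with constant vectors $g_i$. At $(s,u,t)=(0,1,1)$ we have $q_6=5$, so $\|g_2\|^2\le5$. At $T_*$ this gives
$$|\partial_tq_6|=2u^2|g\cdot g_2|\le2\sqrt{5\cdot1674}\,u^2<184u^2.$$
On the other hand $\partial_tq_6=\sum_{i+j=5}o_io_j$, where $o_i$ is the off-diagonal entry of $T^i$. At $T_*$ we have $(o_0,\dots,o_4)=u(0,1,-6,42,-288)$. So $\partial_tq_6=-1080u^2$, a contradiction.
\end{proof}

\begin{prop}\label{obstruct}
If $d\ge\max(k+3,2k+1)$, then $\SO^{[k]}_{2d}\ne\PP_{2d}$. If $d\ge\max(k+4,2k+2)$, then $\EP_{2d}\not\subseteq\SO^{[k]}_{2d}$.
\end{prop}
\begin{proof}
Let $J_0(T)$ be the matrix $J(T)$ with all $a_l=1$ and $b_l=0$. For fixed $b$, the matrices $J_0(T)+bI$ describe a $k$-fibre, with moments $m_1=b$, $m_2=1+b^2,\dots,m_{2k}$. On this fibre $\omega_i=\la(x-b)^i\ra\in\A$ equals $(J_0(T)^i)_{00}$.

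Put $Q=\sum_{i\ge1}q_iz^i$. By Schur complements, $\sum\omega_iz^i=\Omega_k$, where $\Omega_0=1+Q$ and $\Omega_{l+1}=1/(1-z^2\Omega_l)$. Induction gives
$$\Omega_l=\gamma_l+z^{2l}\alpha_l\frac Q{1-z^2\beta_lQ},$$
where $(\alpha_0,\beta_0,\gamma_0)=(1,0,1)$ and
$$\gamma_{l+1}=\frac1{1-z^2\gamma_l},\qquad\alpha_{l+1}=\alpha_l\gamma_{l+1}^2,\qquad\beta_{l+1}=\beta_l+z^{2l}\alpha_l\gamma_{l+1}.$$
Thus $\alpha_k,\beta_k,\gamma_k$ are even power series with constant term $1$, independent of $T$. Let $r_i$ be the coefficient of $z^i$ in $Q/(1-z^2\beta_kQ)$. It equals $\omega_{2k+i}$ plus a linear combination of lower $\omega_j$ with $j\equiv i\pmod2$. If $c$ is the $z^2$ coefficient of $\beta_k$, then
$$r_i=q_i\ \ (1\le i\le3),\qquad r_4=q_4+q_1^2,\qquad r_6=q_6+2q_1q_3+q_2^2+cq_1^2.$$
When the odd $q_i$ vanish, also $r_8=q_8+2q_2q_4+cq_2^2$.

For the first claim take $b=1$. The polynomial $F_2$ is $r_6$ plus a linear combination of $1,r_1,\dots,r_4,r_1^2$. So it is the restriction of an element of $\A$ of degree at most $\max(2k+6,4k+2)\le2d$. Homogenize this element with $p_1$ to a form $f_0$ of degree $2d$, and put
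$$E=\sum_{i=2}^{2k}(p_i-m_ip_1^i)^2p_2^{d-i}.$$
If $p_2(\mu)=2$ and $E(\mu)=0$, then $\mu$ or its reflection has the moments $m_1,\dots,m_{2k}$. Hence $f_0(\mu)\ge0$.

For the second claim take $b=0$. For small $\eta>0$, the polynomial $F_1+\eta q_8$ is nonnegative and is not a sum of squares on $T(u,t)$. After dilation and scaling, it agrees for symmetric $\nu$ with $r_8$ plus a linear combination of $1,r_4,r_6,r_2^2$. This is the restriction of an element of $\R[p_2,p_4,\dots]$ of degree at most $\max(2k+8,4k+4)\le2d$. Homogenize it with $p_2$ to $f_0$, and put
$$E=\sum_{i=1}^k(p_{2i}-m_{2i}p_2^i)^2p_2^{d-2i}.$$
If $p_2(\mu)=1$ and $E(\mu)=0$, then the symmetrization of $\mu$ has the moments $m_1,\dots,m_{2k}$. For it $\Omega_k$ is even, and so is $Q$. Again $f_0(\mu)\ge0$.

In both cases the coefficient of $p_{2d}$ in $f_0$ is $0$ or $1$. Choose $\e>0$ so small that $f_0+\e p_{2d}$ is still not a sum of squares on the fibre. By Lemmas \ref{basic}(c) and \ref{penalty} and homogeneity, $f=f_0+\e p_{2d}+\Lambda E\in\PP_{2d}$ for large $\Lambda$. Since $E$ vanishes on the fibre, Proposition \ref{fibre} gives $f\notin\SO_{2d}^{[k]}$.
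\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{gap}]
A convex set contains the interior of its closure. So an interior point of $\SO^{[k]}_{2d}$ has the form $f+2\e p_{2d}$ with $\e>0$ and $(p_2p_{2k})^Mf\in\SO$. For $k=1$ this gives $N_n\le2M$, and for $k\ge2$ Proposition \ref{upper} applies. The lower bound follows from Propositions \ref{fibre} and \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $d\le2k$, a partition of $2d$ has at most one part larger than $2k$. The same holds for partitions with even parts if $d\le2k+1$. Proposition \ref{fibre} settles these cases. The even case $(4,1)$ follows from $\EP_8\subseteq\SO_8$, proved in \cite{AB}.

Let $(d,k)=(3,1)$. On a $1$-fibre, $f\in\PP_6$ is a linear combination of $1,p_3,\dots,p_6,p_3^2$. Expanding over closed walks shows that $p_3$ is affine in $q_1$, and that the only nonlinear term in $p_4,p_5,p_6$ is $q_1^2$. Hence $f(J(T))=\int h\,d\nu+\alpha q_1^2$ with $\deg h\le4$, and this is nonnegative for all $\nu$. Note that $\int g\,d\nu$ is a sum of squares in $T$ for every nonnegative univariate $g$, and that $q_2-q_1^2=\|(T-q_1I)e_k\|^2$.

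If $\alpha\le0$, testing on point masses gives $h+\alpha x^2\ge0$, and we write
$$f(J(T))=\int(h+\alpha x^2)\,d\nu-\alpha(q_2-q_1^2).$$
If $\alpha>0$, the convex hull of the graph of $h$ misses the open convex set $\{y<-\alpha x^2\}$. So there is an affine function $\ell$ with $h\ge\ell\ge-\alpha x^2$, and we write
$$f(J(T))=\int(h-\ell)\,d\nu+\big(\ell(q_1)+\alpha q_1^2\big).$$
Both expressions are sums of squares, so Proposition \ref{fibre} gives $\SO_6^{[1]}=\PP_6$.

All remaining pairs $(d,k)$ are covered by Proposition \ref{obstruct}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maineven}]
Take $k$ as in the statements, and $k=1$ for sextics. By Theorem \ref{class}, a strict form of the relevant kind is an element of $\SO_{2d}^{[k]}$ plus a positive multiple of $p_{2d}$. It is therefore an interior point of $\SO_{2d}^{[k]}$, and Theorem \ref{gap} gives the upper bounds. Apart from the sextic case, Theorem \ref{class} also shows that the strict forms outside the closed cone $\SO_{2d}^{[k-1]}$ form a nonempty open set (relatively open in the even case). Theorem \ref{gap} gives the matching lower bound there.

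For the last claim on sextics we use a scaling argument as in \cite{Rez05}. Let $\bar p_i=\la(x-p_1)^i\ra$ be the central moments, and put
$$f_\tau=4(\tau p_1)^6+2\bar p_2\bar p_4+\bar p_6-6(\tau p_1)^2\bar p_4.$$
As in Lemma \ref{exA}, $f_\tau\in\PP_6$. At $Z=\tau^{-1}I+T(u,t)$ the form $(\tau^2p_2)^Nf_\tau$ equals $(1+\tau^2u^2)^NF_1$. For fixed $N$ and small $\tau>0$ this is not a sum of squares. The same then holds with $f_\tau+\e p_6$ in place of $f_\tau$, for small $\e>0$. By Lemma \ref{pullback}, $N_n(f_\tau+\e p_6)>N$ for all large $n$.
\end{proof}

\subsection{Explicit examples}\label{explicit}
Let $f$ be the form in Example \ref{decic}. On the $1$-fibre $p_1=0$, $p_2=1$, a symmetric measure has
$$p_4=1+q_2,\qquad p_6=1+2q_2+q_4,\qquad p_8=1+3q_2+q_2^2+2q_4+q_6.$$
Substitution gives $f=F_1$. Since $f$ is even and homogeneous, Lemma \ref{exA} and Proposition \ref{fibre} show that $f\in\EP_{10}\setminus\SO_{10}^{[1]}$. For small $\e>0$, the form $f+\e p_{10}$ is then outside $\SO^{[1]}_{10}$ and interior to $\SO_{10}^{[2]}$. Hence $N_n(f+\e p_{10})=\Theta(n^{1/3})$.

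Finally, let $\bar f\in\PP_{10}$ be obtained from $f$ by replacing each $p_i$ with $\bar p_i$. Suppose $(p_2^N\bar f)^{(n)}$ is a sum of squares. Replace each $x_a$ by $x_a+s$, which leaves $\bar f^{(n)}$ unchanged, and take the leading coefficient in $s$. This shows that $\bar f^{(n)}$ is a sum of squares. But $\bar f=f$ on the fibre above, so by Lemma \ref{pullback} this happens for only finitely many $n$. Thus $N_n(\bar f)=\infty$ for all large $n$, and strictness cannot be omitted from Theorem \ref{main}.

\end{document}
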